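\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Coh}{\mathsf{Coh}}
\DeclareMathOperator{\Perf}{\mathsf{Perf}}
\DeclareMathOperator{\MCM}{\mathsf{MCM}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Tor}{\mathsf{Tor}}
\DeclareMathOperator{\Mat}{\mathsf{Mat}}
\DeclareMathOperator{\Spec}{\mathsf{Spec}}
\DeclareMathOperator{\gldim}{\mathsf{gl.dim}}
\DeclareMathOperator{\Div}{\mathsf{Div}}
\DeclareMathOperator{\dv}{\mathsf{div}}
\DeclareMathOperator{\disc}{\mathsf{disc}}

\newcommand{\CC}{\mathbb{C}}
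\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kE}{\mathcal{E}}
\newcommand{\kG}{\mathcal{G}}
\newcommand{\kM}{\mathcal{M}}
\newcommand{\kO}{\mathcal{O}}
\newcommand{\kP}{\mathcal{P}}
\newcommand{\kQ}{\mathcal{Q}}
\newcommand{\kT}{\mathcal{T}}
\newcommand{\idp}{\mathfrak{p}}
\newcommand{\idq}{\mathfrak{q}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\lar}{\longrightarrow}

\begin{document}

\title[Non-commutative resolutions of terminal singularities]{Non-commutative resolutions of terminal threefold singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an isolated normal threefold singularity can have a non-commutative resolution only if the second homology group of its link is torsion free. It follows that there are terminal threefold singularities, such as $x^2+y^3+z^3+w^3=0$, without any non-commutative resolution, crepant or not. For compound Du Val singularities with monodromy of prime order, we show that this is the only obstruction.
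\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a normal Noetherian domain. Following Dao, Iyama, Takahashi and Vial \cite{DITV}, a \emph{non-commutative resolution} of $R$ is an algebra $\End_R(M)$ of finite global dimension, where $M$ is a faithful finitely generated $R$--module. For the completed local ring of a normal complex surface, they proved the following criterion \cite[Corollary 3.3]{DITV}:
\begin{equation}\label{E:surfaces}
R \text{ has a non-commutative resolution} \quad \Longleftrightarrow \quad R \text{ is a rational singularity}.
\end{equation}
They also asked which rings have such a resolution in general \cite[Question 1.2]{DITV}.

We study this question for the mildest singularities in dimension three, the \emph{terminal} ones. Here the crepant case is well understood. By Van den Bergh \cite{VdB1,VdB2}, a terminal Gorenstein singularity has a non-commutative crepant resolution precisely when it has a commutative one. By Dao \cite{Dao}, a factorial isolated hypersurface singularity of dimension three never has a non-commutative crepant resolution. The maximal modification algebras of Iyama and Wemyss \cite{IW} exist for all terminal Gorenstein singularities, but they may have infinite global dimension.

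These results say little about arbitrary modules $M$, which may have torsion and need not be locally free on the smooth locus. For those, the main necessary conditions are due to \cite{DITV}: in the local case, the class group and a certain quotient of the Grothendieck group of $R$ are finitely generated, and in a number of cases $R$ has to be rational; see also \cite{DFI}. To the best of our knowledge, it was not known whether every terminal threefold singularity has a non-commutative resolution.

Our main result is a new obstruction, which shows that the answer is negative. Let $x$ be an isolated singular point of a normal complex algebraic threefold $X$, let $R=\widehat{\kO}_{X,x}$, and let $L$ be the \emph{link} of $(X,x)$. In Theorem \ref{T:main} we prove:
\begin{equation}\label{E:main}
R \text{ has a non-commutative resolution} \quad \Longrightarrow \quad H_2(L,\ZZ) \text{ is torsion free}.
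\end{equation}
No further assumption on $M$ or on the singularity is needed. For example, the ring
$$
\CC[[x,y,z,w]]/(x^2+y^3+z^3+w^3)
$$
is Gorenstein, factorial and terminal, but it has no non-commutative resolution. So (\ref{E:surfaces}) fails in dimension three even if ``rational'' is replaced by ``terminal''. The obstruction resembles the one of Artin and Mumford \cite{AM} to the rationality of a threefold. Whereas \cite{DITV} uses the finite generation of $K_0\bigl(\End_R(M)\bigr)$, we use that this group is torsion free and that $K_1\bigl(\End_R(M)\bigr)$ is divisible.

\medskip
\noindent
Finally, we examine how far (\ref{E:main}) is from being sufficient. A terminal Gorenstein threefold singularity is the total space of a one-parameter smoothing $w\colon X\to\CC$ of a Du Val singularity. The monodromy of $w$ is an element $\sigma$ of the corresponding Weyl group. Let $\Delta_\sigma$ be the system of roots orthogonal to the fixed space of $\sigma$. We compute $H_2(L,\ZZ)$ in terms of $\sigma$, and we construct a non-commutative resolution whenever all components of $\Delta_\sigma$ have type $A$. If $\sigma$ has prime order, this gives a complete answer:
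$$
R \text{ has a non-commutative resolution} \quad \Longleftrightarrow \quad \Delta_\sigma \text{ has type } A.
$$
For arbitrary $\sigma$, the condition on the right holds if and only if all cyclic covers $t^m=w$ of $X$ have non-commutative resolutions. We do not obtain a full classification of the terminal singularities having such a resolution. The Gorenstein cases left open are described in Remark \ref{R:open}.

\section{Generalities on non-commutative resolutions}\label{S:General}

All modules are finitely generated. Our obstruction applies to the following class of algebras.

\begin{definition}\label{D:model}
Let $R$ be a normal Noetherian domain with field of fractions $F$. A \emph{regular model} of $R$ is a module-finite $R$--algebra $\Lambda$ such that $\gldim(\Lambda)<\infty$ and $F\otimes_R\Lambda\cong \Mat_r(F)$ for some $r\ge 1$.
\end{definition}

\begin{remark}\label{R:complete}
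A non-commutative resolution $\End_R(M)$ is a regular model, with $r$ equal to the rank of $M$. Non-commutative resolutions are preserved by localization and completion \cite[Lemma 3.5]{DITV}. Hence, if $\widehat\kO_{X,x}$ has none, then neither $\kO_{X,x}$ nor any affine neighborhood of $x$ has one.
\end{remark}

\noindent
In the rest of this section we prove an existence result. It is based on a triangulated version of Auslander's criterion for an endomorphism algebra to have finite global dimension.

\begin{definition}
Let $\kT$ be a triangulated category and $T$ an object of $\kT$. We write $\dim_T(A)\le 0$ if $A\in\add(T)$. For $m\ge 1$, we write $\dim_T(A)\le m$ if there is a distinguished triangle
$$
A'\lar T'\lar A\lar A'[1]
$$
such that $T'\in\add(T)$, the map $\Hom(T,T')\to\Hom(T,A)$ is surjective, and $\dim_T(A')\le m-1$. We call $\kT$ \emph{resolvable} if there are $T$ and $m$ with $\dim_T(A)\le m$ for all objects $A$.
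\end{definition}

\noindent
This property is preserved by triangle equivalences and by finite products. As usual, $\underline{\MCM}$ denotes the stable category of maximal Cohen--Macaulay modules.

\begin{lemma}\label{L:cA}
Let $O=\CC[[u,v,z,t]]/\bigl(uv-g(z,t)\bigr)$ be an isolated singularity. Then $\underline{\MCM}(O)$ is resolvable.
\end{lemma}

\begin{proof}
The curve singularity $C=\CC[[z,t]]/(g)$ is reduced, and $\underline{\MCM}(O)\simeq\underline{\MCM}(C)$ by Kn\"orrer's periodicity theorem \cite{Knoerrer}. There is a maximal Cohen--Macaulay $C$--module $T$, having $C$ as a direct summand, such that $m=\gldim\bigl(\End_C(T)\bigr)$ is finite \cite{Iyama,Leuschke}. For $A\in\MCM(C)$, a projective resolution of $\Hom_C(T,A)$ comes from an exact sequence
$$
0\lar T_m\lar\dots\lar T_0\lar A\lar 0, \qquad T_i\in\add(T),
$$
which stays exact under $\Hom_C(T,-)$. Splitting it into short exact sequences, we get $\dim_T(A)\le m$.
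\end{proof}

\begin{theorem}\label{T:existence}
Let $R$ be the completed local ring of an isolated Gorenstein singularity of a complex threefold. Let $Z$ be a normal integral Gorenstein scheme and $\pi\colon Z\to\Spec(R)$ a projective morphism such that
\begin{itemize}
\item $\pi$ is an isomorphism over the punctured spectrum, its closed fibre has dimension at most one, and $\mathbf{R}\pi_*\kO_Z\cong R$;
\item $Z$ has finitely many singular points, and their completed local rings $O_1,\dots,O_p$ are as in Lemma \ref{L:cA}.
\end{itemize}
Then $R$ has a non-commutative resolution $\End_R(M)$ with $M$ maximal Cohen--Macaulay.
\end{theorem}

\begin{proof}
1. By Van den Bergh \cite[Section 3.2]{VdB1}, there is a tilting bundle $\kP$ on $Z$ having $\kO_Z$ as a direct summand. Moreover, for $M_1=H^0(Z,\kP)$ the algebra $\Gamma=\End_Z(\kP)$ equals $\End_R(M_1)$ and is maximal Cohen--Macaulay over $R$. In particular, so is $M_1$.

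Let $\MCM(\Gamma)$ be the category of right $\Gamma$--modules which are maximal Cohen--Macaulay over $R$. It is a Frobenius category, and by Buchweitz's theorem \cite{Buchweitz} its stable category is the singularity category of $\Gamma$; see \cite[Section 2]{IW}. Thus
$$
\underline{\MCM}(\Gamma)\simeq D^b\bigl(\Coh(Z)\bigr)/\Perf(Z).
$$
The idempotent completion of the right-hand side is $\prod_{i=1}^p\underline{\MCM}(O_i)$, see \cite{Orlov}, \cite[Section 1]{BK} and \cite[Theorem 1.1]{IW}. Since $R$ is complete, the left-hand side is a Krull--Schmidt category, so it is already idempotent complete (compare \cite[Lemma 3.1]{BK}). By Lemma \ref{L:cA}, the category $\underline{\MCM}(\Gamma)$ is resolvable.

\medskip
\noindent
2. Choose $T\in\MCM(\Gamma)$ and $m$ accordingly. Put $G=\Gamma\oplus T$ and $\Lambda=\End_\Gamma(G)$. We claim that $\Hom_\Gamma(G,A)$ has projective dimension at most $j$ over $\Lambda$ whenever $A\in\MCM(\Gamma)$ and $\dim_T(A)\le j$. For $j=0$ we have $A\in\add(G)$, so this is clear. For $j\ge1$, we lift the defining triangle to an exact sequence
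$$
0\lar A'\lar T'\oplus\Gamma^a\lar A\lar 0
$$
in which $\Gamma^a\to A$ is surjective. Any morphism $G\to A$ factors through $T'$ up to a morphism factoring through a projective module, and the latter lifts to $\Gamma^a$. So the sequence stays exact under $\Hom_\Gamma(G,-)$, and the claim follows by induction.

A second syzygy of an arbitrary $\Lambda$--module has the form $\Hom_\Gamma(G,B)$, where $B$ is the kernel of a morphism in $\add(G)$. In particular, $B$ has depth at least two. A right $\add(G)$--approximation of $B$ is surjective, so its kernel $A$ lies in $\MCM(\Gamma)$. The module $\Hom_\Gamma(G,A)$ is a third syzygy. Therefore $\gldim(\Lambda)\le m+3$.

\medskip
\noindent
3. Like every object of $\MCM(\Gamma)$, the module $T$ is the kernel of a morphism of projective $\Gamma$--modules. Hence $T\cong\Hom_R(M_1,M_2)$ for some $R$--module $M_2$. As $R$ is a direct summand of $M_1$, the functor $\Hom_R(M_1,-)$ is fully faithful, and $M_2$ is a direct summand of the $R$--module $T$. So $M=M_1\oplus M_2$ is maximal Cohen--Macaulay and $\Lambda\cong\End_R(M)$.
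\end{proof}

\section{On the K-theory of a regular model}\label{S:KTheory}

In this section, $R$ is a complete normal local domain of dimension three with algebraically closed residue field $k$ and field of fractions $F$. We fix a regular model $\Lambda$ of $R$ and a positive integer $n$ invertible in $k$. Let $\kM(\Lambda)$ be the category of left $\Lambda$--modules.

\begin{lemma}\label{L:K}
The group $K_0\bigl(\kM(\Lambda)\bigr)$ is torsion free, and $K_1\bigl(\kM(\Lambda)\bigr)$ is $n$--divisible.
\end{lemma}

\begin{proof}
Since $\gldim(\Lambda)<\infty$, these groups are $K_0(\Lambda)$ and $K_1(\Lambda)$ by the resolution theorem \cite[\S4]{Quillen}. The first is free by the Krull--Schmidt theorem. As $\Lambda$ is semi-local, the map $\Lambda^\times\to K_1(\Lambda)$ is surjective \cite[Section III.1]{Weibel}. For $u\in\Lambda^\times$, the subalgebra $R[u]$ of $\Lambda$ is a finite product of commutative complete local rings with residue field $k$, and $u$ is a unit in it. By Hensel's lemma, $u$ is an $n$-th power.
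\end{proof}

Let $\kM^2(\Lambda)$ be the Serre subcategory of modules whose support in $\Spec(R)$ has codimension at least two, and put $\kQ(\Lambda)=\kM(\Lambda)/\kM^2(\Lambda)$. Quillen's localization theorem \cite[\S5]{Quillen} gives an exact sequence
\begin{equation}\label{E:loc1}
K_1\bigl(\kM(\Lambda)\bigr)\lar K_1\bigl(\kQ(\Lambda)\bigr)\stackrel{\partial}\lar K_0\bigl(\kM^2(\Lambda)\bigr)\lar K_0\bigl(\kM(\Lambda)\bigr).
\end{equation}
We write $[N,g]$ for the class in $K_1$ of an automorphism $g$ of an object $N$. If an endomorphism $a$ of a module $N$ becomes invertible in $\kQ(\Lambda)$, then, with a suitable choice of sign,
\begin{equation}\label{E:boundary}
\partial[N,a]=[\mathsf{coker}(a)]-[\mathsf{ker}(a)].
\end{equation}
The category $\kQ(R)$ is defined in the same way. Localization and d\'evissage give an exact sequence
\begin{equation}\label{E:loc2}
K_2(F)\stackrel{(\partial_\idq)}\lar\bigoplus_{\mathsf{ht}(\idq)=1}k(\idq)^\times\stackrel{\iota}\lar K_1\bigl(\kQ(R)\bigr)\lar F^\times,
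\end{equation}
where $\partial_\idq$ is the tame symbol up to sign; see \cite[Section V.6]{Weibel}.

\begin{definition}
A prime ideal $\idp\subset R$ of height one is \emph{good} if $\Lambda_\idp\cong\Mat_r(R_\idp)$.
\end{definition}

\noindent
The isomorphism $F\otimes_R\Lambda\cong\Mat_r(F)$ is defined over a dense open subset of $\Spec(R)$. Hence all but finitely many primes of height one are good. The following theorem is the key step of this article.

\begin{theorem}\label{T:symbol}
Let $\idp$ be a good prime and $\nu\colon S\to\Spec(R/\idp)$ a projective birational morphism, where $S$ is regular and integral. Let $g\in k(\idp)^\times$ be such that $\dv_S(g)\in n\Div(S)$. Then there is $\xi\in K_2(F)$ such that, modulo $n$-th powers,
$$
\partial_\idp(\xi)=g \quad\text{and}\quad \partial_\idq(\xi)=1 \ \text{ for all primes } \idq\ne\idp \text{ of height one}.
$$
\end{theorem}

\begin{proof}
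Choose a $\Lambda$--module $N$ such that $\idp N=0$ and $N_\idp$ is the simple $\Lambda_\idp$--module. Every $a\in R\setminus\idp$ acts invertibly on $N$ in the category $\kQ(\Lambda)$. So $k(\idp)^\times$ acts on this object, and we get a class $[N,g]\in K_1\bigl(\kQ(\Lambda)\bigr)$.

\medskip
\noindent
1. Let $\Coh^1(S)$ be the category of torsion coherent sheaves on $S$. We first show that the cycle map $K_0\bigl(\Coh^1(S)\bigr)\to\Div(S)$ is an isomorphism. It is surjective, and its kernel is generated by the classes of the points $y$ of codimension two. Such a point lies on infinitely many prime divisors, hence on a prime divisor $C$ which is not contained in the closed fibre of $\nu$. The scheme $C$ is proper over $R$ with finite closed fibre, so it is finite over $R$. Its normalization is therefore the spectrum of a complete discrete valuation ring $B$ with residue field $k$, finite over $C$. A uniformizer of $B$ gives an exact sequence
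$$
0\lar B\lar B\lar k(y)\lar 0
$$
in $\Coh^1(S)$. Thus $[k(y)]=0$.

\medskip
\noindent
2. Let $\kG\in\Coh^1(S)$. The sheaf $\nu^*N$ is coherent and carries an action of $\Lambda$. Since $S$ is regular and $\nu$ is proper, the complex of $\Lambda$--modules $\mathbf{R}\Gamma\bigl(S,\kG\otimes^{\mathbf L}_{\kO_S}\nu^*N\bigr)$ has bounded finitely generated cohomology. Its support is a proper closed subset of $\Spec(R/\idp)$. Taking Euler characteristics, we get a homomorphism
$$
\rho\colon\Div(S)\cong K_0\bigl(\Coh^1(S)\bigr)\lar K_0\bigl(\kM^2(\Lambda)\bigr).
$$
For $a\in R\setminus\idp$, the class $\rho\bigl(\dv_S(a)\bigr)$ is the Euler characteristic of the cone of multiplication by $a$ on $\mathbf{R}\Gamma(S,\nu^*N)$.

The canonical morphism $N\to\mathbf{R}\Gamma(S,\nu^*N)$ is an isomorphism at $\idp$, so its cone $D$ has cohomology in $\kM^2(\Lambda)$. Consequently, the cone of $a\colon D\to D$ has Euler characteristic zero in $K_0\bigl(\kM^2(\Lambda)\bigr)$. By (\ref{E:boundary}), we conclude that $\rho\bigl(\dv_S(a)\bigr)=\partial[N,a]$. Writing $g$ as a fraction, we obtain
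$$
\partial[N,g]=\rho\bigl(\dv_S(g)\bigr)=nc \quad\text{for some } c\in K_0\bigl(\kM^2(\Lambda)\bigr).
$$

\medskip
\noindent
3. By (\ref{E:loc1}), the image of $c$ in $K_0\bigl(\kM(\Lambda)\bigr)$ is annihilated by $n$. By Lemma \ref{L:K} it is zero, so $c=\partial(b)$ for some $b$. The difference $[N,g]-nb$ then comes from $K_1\bigl(\kM(\Lambda)\bigr)$, which is $n$--divisible by the same lemma. Hence
\begin{equation}\label{E:divisible}
[N,g]\in n\,K_1\bigl(\kQ(\Lambda)\bigr).
\end{equation}

\medskip
\noindent
4. We now transfer (\ref{E:divisible}) from $\Lambda$ to $R$. Choose a right $\Lambda$--module $V$ which is a lattice in the simple right $\Mat_r(F)$--module. Let $\kE\subseteq\kQ(\Lambda)$ be the full subcategory of the objects $A$ such that
$$
\Tor_i^{\Lambda_\idq}(V_\idq,A_\idq)=0 \quad\text{for all } i>0 \text{ and all primes } \idq \text{ of height one}.
$$
It is closed under extensions and kernels of epimorphisms, and it contains the images of all projective modules. Since $\gldim(\Lambda)<\infty$, the resolution theorem gives $K_1(\kE)\cong K_1\bigl(\kQ(\Lambda)\bigr)$. The functor $V\otimes_\Lambda-$ commutes with localization, so it induces a functor $\kQ(\Lambda)\to\kQ(R)$, which is exact on $\kE$. We get a homomorphism
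$$
K_1\bigl(\kQ(\Lambda)\bigr)\lar K_1\bigl(\kQ(R)\bigr).
$$
As $\idp$ is good, $V_\idp$ is the standard projective module over $\Mat_r(R_\idp)$. Moreover, $N_\idq=0$ for all other primes $\idq$ of height one. Therefore $N\in\kE$, and $V\otimes_\Lambda N\cong R/\idp$ in $\kQ(R)$. So the image of $[N,g]$ is $\iota(g)$, and (\ref{E:divisible}) yields $\iota(g)=nb'$ for some $b'\in K_1\bigl(\kQ(R)\bigr)$.

\medskip
\noindent
5. By (\ref{E:loc2}), the image $\zeta$ of $b'$ in $F^\times$ satisfies $\zeta^n=1$. Hence $\zeta\in R^\times$ and $n[R,\zeta]=0$. Replacing $b'$ by $b'-[R,\zeta]$, we may assume that $b'=\iota(h)$ for some $h\in\bigoplus_\idq k(\idq)^\times$. Then $gh^{-n}$ lies in the kernel of $\iota$, which is the image of $K_2(F)$.
\end{proof}

\section{Connection with the topology of the link}\label{S:Link}

Let $x$ be an isolated singular point of a normal complex algebraic threefold $X$, and put $R=\widehat\kO_{X,x}$. We may assume that $X$ is affine and $X\setminus\{x\}$ is smooth. Choose a projective resolution $\widetilde X\to X$ which is an isomorphism over $X\setminus\{x\}$ and whose reduced fibre $E$ over $x$ is a simple normal crossing divisor. The scheme
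$$
Y=\widetilde X\times_X\Spec(R)
$$
is regular, and $U=Y\setminus E$ is the punctured spectrum of $R$.

Fix $n\ge1$ and an isomorphism $\mu_n\cong\ZZ/n$. Cohomology written without coefficients is \'etale cohomology with coefficients in $\ZZ/n$. We shall use the following results from \cite{SGA4}: the proper base change theorem, cohomological purity for excellent regular schemes of characteristic zero, the vanishing of the cohomology of an affine variety above its dimension, and the comparison with singular cohomology.

\begin{lemma}\label{L:Lefschetz}
Let $H\subset\widetilde X$ be a smooth very ample divisor, transversal to all strata of $E$, and let $S=H\times_X\Spec(R)$. Then the Gysin map $H^1(S)\to H^3(Y)$ is surjective.
\end{lemma}

\begin{proof}
By the Gysin sequence, it suffices to show that $H^3(Y\setminus S)=0$. Let $\jmath\colon Y\setminus S\to Y$ and $\jmath'\colon E\setminus H\to E$ be the inclusions. By purity, the complex $\mathbf{R}\jmath_*\ZZ/n$ has cohomology $\ZZ/n$ in degree zero, $(\ZZ/n)_S$ in degree one, and no other cohomology. The sheaf in degree one is generated by the Kummer class of a local equation of $S$.

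By transversality, near $E\cap H$ the pair $(E,E\cap H)$ is \'etale locally isomorphic to $(E'\times\mathbb{A}^1,E'\times\{0\})$ for a curve $E'$. So $\mathbf{R}\jmath'_*\ZZ/n$ has the analogous description, and the base change morphism $(\mathbf{R}\jmath_*\ZZ/n)|_E\to\mathbf{R}\jmath'_*\ZZ/n$ is an isomorphism. Proper base change now gives
$$
H^3(Y\setminus S)\cong H^3\bigl(E,(\mathbf{R}\jmath_*\ZZ/n)|_E\bigr)\cong H^3(E\setminus H).
$$
The last group vanishes, because $E\setminus H$ is affine of dimension two.
\end{proof}

\begin{proposition}\label{P:restriction}
If $R$ has a regular model, then the restriction map $H^3(Y)\to H^3(U)$ is zero.
\end{proposition}

\begin{proof}
For each of the finitely many primes of height one which are not good, the strict transform of the corresponding divisor meets $E$. Pick a closed point in each of these intersections. By Bertini's theorem, there is a divisor $H$ as in Lemma \ref{L:Lefschetz} avoiding all these points.

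Let $S'$ be a connected component of $S$. It is regular and not contained in $E$. Hence it is projective and birational over $\Spec(R/\idp)$ for a prime $\idp$ of height one, and $\idp$ is good by the choice of $H$. Gysin maps commute with restriction to open subsets. So, by Lemma \ref{L:Lefschetz}, we have to prove the following

\vspace{1mm}
\noindent
\underline{Statement}. For any $\gamma\in H^1(S')$, the class $\gamma|_{S'\cap U}$ lies in the kernel of the second map of the Gysin sequence
$$
H^2(U\setminus S')\stackrel{\mathsf{res}}\lar H^1(S'\cap U)\lar H^3(U).
$$

\vspace{1mm}
\noindent
At the generic point of $S'$, the class $\gamma$ is the Kummer class of some $g\in k(\idp)^\times$. Since $\gamma$ is defined on all of $S'$, we have $\dv_{S'}(g)\in n\Div(S')$. Let $\xi\in K_2(F)$ be given by Theorem \ref{T:symbol}, and let $\alpha\in H^2\bigl(\Spec(F)\bigr)$ be its Galois symbol.

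The Galois symbol is compatible, up to sign, with tame symbols and residues \cite[Section 7.5]{GS}. So $\alpha$ is an $n$--torsion Brauer class with residue $g^{\pm1}$ at $\idp$ and trivial residue at every point of codimension one of $U\setminus S'$. By purity for the Brauer group of a regular scheme \cite{Cesnavicius} and the Kummer sequence, $\alpha$ extends to a class $\widetilde\alpha\in H^2(U\setminus S')$. The classes $\mathsf{res}(\widetilde\alpha)$ and $\pm\gamma$ agree at the generic point of the normal integral scheme $S'\cap U$. Hence they agree on $S'\cap U$, and the statement follows.
\end{proof}

\noindent
We can now prove our main result.

\begin{theorem}\label{T:main}
Let $x$ be an isolated singular point of a normal complex algebraic threefold $X$, with link $L$. Assume that $\widehat\kO_{X,x}$ has a regular model, for instance a non-commutative resolution. Then $H_2(L,\ZZ)$ is torsion free.
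\end{theorem}

\begin{proof}
By Proposition \ref{P:restriction}, the map $H^3_E(Y)\to H^3(Y)$ is surjective. By proper base change, $H^3(Y)\cong H^3(E)$. Next, $E$ is a finite union of smooth locally closed strata, each of which has the same codimension in the regular schemes $\widetilde X$ and $Y$. Purity and the five lemma show that $H^3_E(\widetilde X)\to H^3_E(Y)$ is an isomorphism. So the map $H^3_E(\widetilde X)\to H^3(E)$ is surjective, and the same holds for singular cohomology.

Let $\Omega\subset\widetilde X$ be the preimage of a small closed ball around $x$. It is a compact oriented manifold of real dimension six with boundary $L$, and $E\to\Omega$ is a homotopy equivalence. We have shown that
$$
H^3(\Omega,L;\ZZ/n)\lar H^3(\Omega;\ZZ/n)
$$
is surjective for every $n$. By Lefschetz duality, these two finite groups have the same order, so the map is bijective. Passing to the limit over the powers of a prime $\ell$, we see that
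\begin{equation}\label{E:unimodular}
H^3(\Omega,L;\ZZ)\lar H^3(\Omega;\ZZ)
\end{equation}
becomes bijective after tensoring with $\ZZ_\ell$. This holds for all $\ell$, so (\ref{E:unimodular}) is an isomorphism.

The group $H^4(E,\ZZ)$ is free, with one generator for each component of $E$. By the universal coefficient theorem, $H_3(E,\ZZ)\cong H^3(\Omega,L;\ZZ)$ is torsion free. By (\ref{E:unimodular}), so is $H^3(E,\ZZ)$. A second application of the universal coefficient theorem shows that $H_2(E,\ZZ)$ is torsion free. Finally, since (\ref{E:unimodular}) is surjective, the exact sequence of the pair $(\Omega,L)$ gives an embedding
$$
H_2(L,\ZZ)\cong H^3(L,\ZZ)\hookrightarrow H^4(\Omega,L;\ZZ)\cong H_2(E,\ZZ).
$$
Thus $H_2(L,\ZZ)$ is torsion free.
\end{proof}

\section{Description of the obstruction for compound Du Val singularities}\label{S:cDV}

By Reid \cite{Reid}, the terminal Gorenstein threefold singularities are precisely the isolated \emph{compound Du Val} singularities. Let $(X,x)$ be one of them, with completed local ring $R$ and link $L$. Fix $w\in\kO_{X,x}$ such that $X_0=\{w=0\}$ has a Du Val singularity at $x$. Let $\Delta\subset\hh$ be the corresponding simply laced root system, with Weyl group $W$, root lattice $Q$ and weight lattice $P=\Hom(Q,\ZZ)$. We recall the following classical facts.

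\begin{itemize}
\item The semi-universal deformation of $X_0$ is a flat family $\mathcal{X}\to\hh/W$. Its smooth fibres are those over $\hh^{\mathsf{reg}}/W$. For the Milnor fibre $\Sigma$, the only non-zero reduced homology group is $H_2(\Sigma,\ZZ)\cong Q$. The monodromy on this group is given by the covering $\hh^{\mathsf{reg}}\to\hh^{\mathsf{reg}}/W$. See \cite{Looijenga,Slodowy}.
\item Let $I$ be a set of simple roots and $W_I$ the corresponding parabolic subgroup. There is a flat family $\mathcal{X}_I\to\hh/W_I$ with a projective morphism $\mathcal{X}_I\to\mathcal{X}\times_{\hh/W}\hh/W_I$, which is a crepant partial resolution on each fibre. Its central fibre is obtained from the minimal resolution of $X_0$ by contracting the curves corresponding to $I$. See \cite{KM,Pinkham}.
\end{itemize}

The germ $w\colon X\to\CC$ is induced from $\mathcal{X}$ by a map $\mu$ from a small disc to $\hh/W$. Since $x$ is an isolated singular point, the nearby fibres of $w$ are smooth. So $\mu$ sends the punctured disc to $\hh^{\mathsf{reg}}/W$, and it defines the \emph{monodromy} $\sigma\in W$, unique up to conjugation. Put
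$$
\Delta_\sigma=\Delta\cap(1-\sigma)\hh \quad\text{and}\quad Q_\sigma=Q\cap(1-\sigma)\hh.
$$
Then $\Delta_\sigma$ is a parabolic subsystem of $\Delta$ with root lattice $Q_\sigma$. By \cite[Lemmas 2 and 3]{Carter}, we can write $\sigma=s_{\beta_1}\cdots s_{\beta_l}$, where $\beta_1,\dots,\beta_l\in\Delta_\sigma$ form a basis of $(1-\sigma)\hh$. In particular, $\sigma$ belongs to the Weyl group of $\Delta_\sigma$.

\begin{definition}
For an irreducible component $\Psi$ of $\Delta_\sigma$, we put
$$
d_\Psi(\sigma)=\frac{\det\bigl(1-\sigma\,\big|\,\CC\Psi\bigr)}{\disc(\Psi)},
$$
where $\disc(\Psi)$ is the index of the root lattice of $\Psi$ in its weight lattice. We say that $\Delta_\sigma$ has \emph{type $A$} if all its components have type $A$. This includes the case $\Delta_\sigma=\emptyset$.
\end{definition}

\noindent
Recall that $\disc(\Psi)$ equals $4,3,2,1$ for the types $D,E_6,E_7,E_8$ respectively.

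\begin{proposition}\label{P:link}
We have $H_2(L,\ZZ)\cong Q/(1-\sigma)P$. The numbers $d_\Psi(\sigma)$ are positive integers, and the torsion subgroup of $H_2(L,\ZZ)$ has order
$$
\bigl[Q_\sigma:\ZZ\beta_1+\dots+\ZZ\beta_l\bigr]^2=\prod_\Psi d_\Psi(\sigma).
$$
\end{proposition}

\begin{proof}
The function $w$ defines an open book decomposition of $L$ with page $\Sigma$. Hence $H_i(L,\Sigma)\cong H_{i-1}(\Sigma,\partial\Sigma)$, and the exact sequence of the pair $(L,\Sigma)$ reads
$$
H_2(\Sigma,\partial\Sigma)\stackrel{\mathsf{var}}\lar H_2(\Sigma)\lar H_2(L)\lar H_1(\Sigma,\partial\Sigma)\cong H^3(\Sigma)=0.
$$
Here the coefficients are integral and $\mathsf{var}$ is the variation map. The natural map $H_2(\Sigma)\to H_2(\Sigma,\partial\Sigma)$ is the inclusion $Q\subset P$, and its composition with $\mathsf{var}$ is $\pm(1-\sigma)$. Since $Q$ has finite index in $P$, we have $\mathsf{var}=\pm(1-\sigma)$ on all of $P$. This proves the first claim. It also shows that the torsion subgroup is $Q_\sigma/(1-\sigma)P$.

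Put $Q'=\ZZ\beta_1+\dots+\ZZ\beta_l$ and $e=[Q_\sigma:Q']$. Applying the reflections one after another, we get for $\lambda\in P$:
$$
(1-\sigma)\lambda=\sum_{j=1}^lc_j\beta_j,\qquad c_j=(\lambda,\beta_j)-\sum_{i>j}c_i\,(\beta_i,\beta_j).
$$
So the vector $(c_j)_j$ is obtained from $\bigl((\lambda,\beta_j)\bigr)_j$ by a unitriangular integral matrix. Since $Q_\sigma$ is a direct summand of $Q$, the image of the restriction map $P\to\Hom(Q',\ZZ)$ has index $e$. Therefore $(1-\sigma)P$ has index $e$ in $Q'$, and index $e^2$ in $Q_\sigma$.

Finally, $e=\prod_\Psi e_\Psi$, where $e_\Psi$ is the index in $\ZZ\Psi$ of the lattice spanned by the $\beta_j\in\Psi$. The computation just made, applied to the root system $\Psi$, gives $e_\Psi^2=d_\Psi(\sigma)$.
\end{proof}

\begin{remark}
The elements $\sigma$ with $e=1$ are known as \emph{parabolic quasi-Coxeter elements} \cite{BGRW}. For singularities of type $cA$ and for several classes of type $cD$, the homology of the link was computed by Ishikawa and Katanaga \cite{IK}.
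\end{remark}

\begin{corollary}\label{C:examples}
The following polynomials $f$ define terminal singularities. For each of them, neither $\CC[x,y,z,w]/(f)$ nor $\CC[[x,y,z,w]]/(f)$ has a non-commutative resolution.
$$
\begin{array}{c|l|c}
X_0 & f & \bigl|H_2(L,\ZZ)_{\mathsf{tors}}\bigr| \\ \hline
D_4 & x^2+y^3+z^3+w^3 & 4\\
D_q,\ q\ge5 & x^2+y^2z+z^{q-1}+w^{q-1} & 4^{\lfloor q/2\rfloor-1}\\
E_6 & x^2+y^3+z^4+w^4 & 9\\
E_7 & x^2+y^3+yz^3+w^9 & 64\\
E_8 & x^2+y^3+z^5+w^6 & 25
\end{array}
$$
\end{corollary}

\begin{proof}
In each case $f=f_0+w^m$, where $f_0$ is a Du Val polynomial. The monodromy of $f_0$ is a Coxeter element $c$, so $\sigma=c^m$. For $D_4$ and $E_7$ we get $\sigma=-1$. For $D_q$, the element $\sigma$ changes the signs of $2\lfloor q/2\rfloor$ coordinates and fixes the remaining one, if any. For $E_6$ and $E_8$, all eigenvalues of $\sigma$ are primitive third and fifth roots of unity respectively. Proposition \ref{P:link} gives the last column. Now apply Theorem \ref{T:main} and Remark \ref{R:complete}.
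\end{proof}

\noindent
Except for $D_q$ with $q$ odd, the element $\sigma$ has no fixed vectors in these examples, so $H^2(L,\ZZ)=0$. For an isolated rational singularity this group is the class group of $R$ \cite{Flenner}. Hence these rings are factorial.

\begin{proposition}\label{P:typeA}
If $\Delta_\sigma$ has type $A$, then $R$ has a non-commutative resolution given by a maximal Cohen--Macaulay module.
\end{proposition}

\begin{proof}
After conjugation, $\Delta_\sigma$ is generated by a set $I$ of simple roots. Since $\sigma\in W_I$, the restriction of $\mu$ to the punctured disc lifts to $\hh^{\mathsf{reg}}/W_I$. The lift extends over the origin, because $\hh/W_I\to\hh/W$ is finite. Pulling back $\mathcal{X}_I$ and passing to $R$, we obtain a projective morphism $\pi\colon Z\to\Spec(R)$. It is an isomorphism over the punctured spectrum, and its closed fibre has dimension at most one.

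The Cartier divisor $\{w=0\}\subset Z$ has only Du Val singularities, whose types are the components of $\Delta_\sigma$. So $Z$ has isolated compound Du Val singularities. In particular, it is normal, Gorenstein and has rational singularities, whence $\mathbf{R}\pi_*\kO_Z\cong R$. At a singular point of $Z$, the quadratic part of a local equation has rank at least two, since this is true for a hyperplane section of type $A$. By the splitting lemma, the equation can be written as $uv-g(z,t)$. Thus Theorem \ref{T:existence} applies.
\end{proof}

\noindent
To compare the necessary condition with the sufficient one, we need the following fact on Weyl groups.

\begin{lemma}\label{L:Weyl}
Assume that $\Delta_\sigma$ has a component $\Psi$ of type $D_q$ with $q\ge4$, or of type $E$.

\noindent
(a) If $\sigma$ has prime order, then $d_\Psi(\sigma)>1$.

\noindent
(b) There are a power $\tau$ of $\sigma$ and a component $\Psi'$ of $\Delta_\tau$ with $d_{\Psi'}(\tau)>1$.
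\end{lemma}

\begin{proof}
Note that $\sigma$ has no non-zero fixed vector in $\CC\Psi$.

\medskip
\noindent
\textit{Proof of (a).} Let $\ell$ be the order of $\sigma$. Then $\Psi$ has rank $j(\ell-1)$ for some $j\ge1$, and $\det(1-\sigma\,|\,\CC\Psi)=\ell^j$. If this number were equal to $\disc(\Psi)\le4$, then $\Psi$ would have rank at most two.

\medskip
\noindent
\textit{Proof of (b).} For a power $\tau$ of $\sigma$ we have $\Delta_\tau\subseteq\Delta_\sigma$, so the components of $\Delta_\tau\cap\Psi$ are components of $\Delta_\tau$. We may therefore assume that $\Delta=\Psi$. We may also assume that $d_\Psi(\sigma)=1$, since otherwise we can take $\tau=\sigma$.

\medskip
\noindent
1. Let $\Psi=D_q$. The elements of $W$ are the signed permutations with an even number of negative cycles. If $\tau$ has $2j\ge4$ negative cycles, then their coordinates span a component $\Psi'$ of $\Delta_\tau$ of type $D$, and $d_{\Psi'}(\tau)=4^{j-1}>1$.

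Our assumptions mean that $\sigma$ consists of two negative cycles, of lengths $a\ge b$ with $a+b=q$. Put $\tau=\sigma^a$. If $a\ge3$, then $\tau$ has at least three, hence at least four, negative cycles. Otherwise $a=b=2$, and $\tau=-1$ has four negative cycles.

\medskip
\noindent
2. Let $\Psi$ have type $E$. We look for a power $\tau$ with $\det(1-\tau)>\disc(\Psi)$; then $\Psi'=\Psi$ will do. The characteristic polynomial $\chi$ of $\sigma$ is a product of cyclotomic polynomials $\varphi_s$ with $s>1$, and $\chi(1)=\disc(\Psi)$. We have $\varphi_s(1)=\ell$ if $s$ is a power of a prime $\ell$, and $\varphi_s(1)=1$ otherwise. The values of $s$ of the second kind with $\deg(\varphi_s)\le8$ are
\begin{equation}\label{E:list}
6,\ 10,\ 12,\ 14,\ 15,\ 18,\ 20,\ 24,\ 30.
\end{equation}
\begin{itemize}
\item For $E_8$, all factors of $\chi$ come from (\ref{E:list}). If $\chi=\varphi_{15}$, then $\det(1-\sigma^5)=81$. Otherwise all occurring $s$ are even. Then the eigenvalues of $\tau=\sigma^{315}$ are non-trivial roots of unity of $2$--power order, so $\det(1-\tau)\ge2$.
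\item For $E_7$, the polynomial $\chi$ is the product of $\varphi_2$ and factors from (\ref{E:list}) of total degree six. All occurring $s$ are even, and $\det(1-\sigma^{315})\ge4$.
\item For $E_6$, the polynomial $\chi$ is one of $\varphi_9$, $\varphi_3\varphi_6^2$, $\varphi_3\varphi_{12}$, $\varphi_3\varphi_{10}$. For $\tau=\sigma^3,\sigma^4,\sigma^4,\sigma^5$ respectively, we get $\det(1-\tau)\ge27$.
\end{itemize}
This covers all cases.
\end{proof}

For $m\ge1$, let $X^{(m)}=\{t^m=w\}\subset X\times\CC$. It is again an isolated compound Du Val singularity. Its section $\{t=0\}$ is $X_0$, and its monodromy is $\sigma^m$. We denote its completed local ring by $R^{(m)}$ and its link by $L^{(m)}$.

\begin{theorem}\label{T:cDV}
The following conditions are equivalent.
\begin{enumerate}
\item[(i)] The root system $\Delta_\sigma$ has type $A$.
\item[(ii)] For all $m\ge1$, the ring $R^{(m)}$ has a non-commutative resolution.
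\item[(iii)] For all $m\ge1$, the group $H_2(L^{(m)},\ZZ)$ is torsion free.
\end{enumerate}
If $\sigma$ has prime order, they are also equivalent to each of the following.
\begin{enumerate}
\item[(iv)] The ring $R$ has a non-commutative resolution.
\item[(v)] The group $H_2(L,\ZZ)$ is torsion free.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\Delta_\sigma$ has type $A$, then so does its subsystem $\Delta_{\sigma^m}$. Hence (i) implies (ii) and (iv) by Proposition \ref{P:typeA}. Theorem \ref{T:main} gives the implications (ii) $\Rightarrow$ (iii) and (iv) $\Rightarrow$ (v). By Proposition \ref{P:link} and Lemma \ref{L:Weyl}(b), condition (iii) implies (i). If $\sigma$ has prime order, then (v) implies (i) by Proposition \ref{P:link} and Lemma \ref{L:Weyl}(a).
\end{proof}

\section{Concluding remarks}

Dao \cite{Dao} observed that a threefold singularity with a crepant resolution need not have a non-commutative crepant resolution. Theorem \ref{T:main} gives a stronger statement.

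\begin{proposition}\label{P:crepant}
The singularity $x^4+y^3+z^3+w^3=0$ has a projective crepant resolution, but no non-commutative resolution.
\end{proposition}

\begin{proof}
The blow-up of the origin is crepant, since the multiplicity is three. Up to a permutation of $y,z,w$, its charts are $x+y^3+z^3+w^3=0$ and $x^4y+1+z^3+w^3=0$. Both are smooth.

The eigenvalues of the Milnor monodromy are the products $\varepsilon\,\omega_1\omega_2\omega_3$, where $\varepsilon$ is a non-trivial fourth root of unity and the $\omega_i$ are non-trivial third roots of unity. None of them equals $1$, so $H_2(L,\ZZ)$ is finite of order $\prod(1-\varepsilon\,\omega_1\omega_2\omega_3)$; see \cite[\S\S8--9]{Milnor}. For fixed $\omega=\omega_1\omega_2\omega_3$, the product over $\varepsilon$ is $1+\omega+\omega^2+\omega^3$. This equals $4$ for the two triples with $\omega=1$, and $1$ for the other six. So $H_2(L,\ZZ)$ has order $16$, and Theorem \ref{T:main} applies.
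\end{proof}

\begin{remark}
In Definition \ref{D:model}, the matrix algebra cannot be replaced by an arbitrary central simple algebra without losing Theorem \ref{T:main}. Let $2\lambda^3=-1$, and let $C$ be the Clifford algebra over $\CC[y,z,w]$ of the symmetric matrix
$$
\begin{pmatrix} y&\lambda w&\lambda z\\ \lambda w&z&\lambda y\\ \lambda z&\lambda y&w\end{pmatrix}.
$$
Its determinant $-\lambda^2(y^3+z^3+w^3)$ defines a smooth cubic, so the corresponding net of conics has no base points. Hence $C$ has global dimension three \cite{LeBruyn}. The center of $C$ is isomorphic to $\CC[x,y,z,w]/(x^2+y^3+z^3+w^3)$. By Theorem \ref{T:main}, the generic fibre of $C$ is a non-split quaternion algebra.
\end{remark}

\begin{remark}\label{R:open}
For terminal Gorenstein singularities, the case not decided by our results is the one where $H_2(L,\ZZ)$ is torsion free and $\Delta_\sigma$ has a component of type $D$ or $E$. The order of $\sigma$ is then composite. For instance, we do not know whether $x^2+y^3+z^5+w^7=0$ has a non-commutative resolution. For terminal singularities which are not Gorenstein, we have only proved the necessary condition of Theorem \ref{T:main}.
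\end{remark}

\section{Summary}

Let $R$ be the completed local ring of an isolated normal singularity of a complex threefold, and let $L$ be its link. We have proved the following.
\begin{itemize}
\item If $R$ has a non-commutative resolution, or just a regular model, then $H_2(L,\ZZ)$ is torsion free; see Theorem \ref{T:main}.
\item Every Du Val singularity of type $D$ or $E$ is a hyperplane section of a terminal singularity without non-commutative resolutions; see Corollary \ref{C:examples}.
\item An isolated compound Du Val singularity with monodromy of prime order has a non-commutative resolution if and only if $H_2(L,\ZZ)$ is torsion free. For arbitrary monodromy $\sigma$, all its cyclic covers $t^m=w$ have one if and only if $\Delta_\sigma$ has type $A$; see Theorem \ref{T:cDV}.
\item A crepant resolution does not guarantee the existence of a non-commutative one; see Proposition \ref{P:crepant}.
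\end{itemize}

\end{document}
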